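\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rep}{\mathrm{Rep}_{\mathrm{ac}}(M,d)}
\newcommand{\eul}{\mathfrak{e}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\strf}{\operatorname{tr}_{\mathrm{s}}^{\flat}}
\newcommand{\str}{\operatorname{tr}_{\mathrm{s}}}
\newcommand{\sdet}{\operatorname{det}_{\mathrm{s}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}

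\title[Dynamical torsion and Turaev torsion]{Dynamical torsion and Turaev torsion: a short proof of the Chaubet--Dang theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaubet and Dang showed that the dynamical torsion of a contact Anosov flow is unchanged by deformations of the contact form, and that its quotient by a Turaev torsion is locally constant on the variety of acyclic representations. We give a short proof of these results. One variation formula covers both the contact form and the connection. The comparison with the Turaev torsion then follows from Stokes' formula for a smooth form near the diagonal of $M\times M$. We use neither the contact signature operator nor Morse--Smale flows.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected oriented manifold of dimension $n=2r+1$ and $(E,\nabla)$ is a flat complex vector bundle of rank $d$ on $M$. We denote its holonomy by $\rho$, so that $\rho(\gamma)$ is the parallel transport along the loop $\gamma$. We call $\rho$ \emph{acyclic} when the complex $(\Omega^\bullet(M,E),\nabla)$ has no cohomology. An acyclic unitary representation has a Reidemeister torsion $\tau_{\mathrm R}(\rho)>0$.

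If $X$ generates an Anosov flow $\varphi_t$ on $M$, its twisted Ruelle zeta function is
$$
\zeta_{X,\rho}(s)=\prod_{\gamma\ \mathrm{primitive}}\det\bigl(1-\varepsilon_\gamma\,\rho(\gamma)\,\e^{-s\ell(\gamma)}\bigr),\qquad \operatorname{Re}s\gg0 .
$$
Here $\ell(\gamma)$ is the period of the closed orbit $\gamma$, and $\varepsilon_\gamma=\pm1$ according as the stable bundle is orientable along $\gamma$ or not. This function continues meromorphically to $\mathbb C$ \cite{GLP,DZ}. Its zeros and poles lie among the Pollicott--Ruelle resonances, recalled in \S\ref{sec:res}. Fried \cite{Fr} proved that $|\zeta_{X,\rho}(0)|^{(-1)^r}=\tau_{\mathrm R}(\rho)$ for geodesic flows of hyperbolic manifolds and acyclic orthogonal $\rho$. In dimension three one has the following result, which builds on work of S\'anchez-Morgado.

\begin{theo}[Dang--Guillarmou--Rivi\`ere--Shen {\cite[Theorem 1 and \S7]{DGRS}}]\label{thm:dgrs}
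Let $\dim M=3$, let $X$ be an Anosov field preserving a smooth volume form, and let $\rho$ be acyclic and unitary. Then $0$ is not a resonance. If $b_1(M)\neq0$, then $|\zeta_{X,\rho}(0)|^{-1}=\tau_{\mathrm R}(\rho)$.
\end{theo}

In general $0$ can be a resonance even for acyclic $\rho$. For contact flows, Chaubet and Dang \cite{CD} replaced $\zeta_{X,\rho}(0)^{(-1)^r}$ by a number which is always defined, the \emph{dynamical torsion}, and compared it with Turaev's refinement of $\tau_{\mathrm R}$. The purpose of this paper is to reprove their three main theorems by a much shorter argument.

\section{Main results}

\subsection{The two torsions}
Let $\Rep$ be the set of acyclic representations $\pi_1(M)\to\mathrm{GL}(\mathbb C^d)$. It is Zariski open in the affine variety of all representations. The Turaev torsion $\tau_{\eul,\ori}$ is a nowhere vanishing regular function on $\Rep$. It depends on an Euler structure $\eul$ and, through a sign only, on a cohomological orientation $\ori$. For unitary $\rho$ its modulus is $\tau_{\mathrm R}(\rho)$ \cite{Tu,FT}. We recall its definition in \S\ref{sec:euler}.

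Let $\mathcal A$ be the set of contact forms $\vartheta$ whose Reeb field $X_\vartheta$ is Anosov. The dynamical torsion $\tau_\vartheta(\rho)\in\mathbb C^*$ is the leading Laurent coefficient at $0$ of
$$
Z(s)=\zeta_{X_\vartheta,\rho}(s)^{(-1)^r},
$$
multiplied by a torsion of the complex of generalized resonant states at $0$. See Definition \ref{def:dyn}.

\subsection{Statement of the results}
The next three statements contain Theorems 5, 6 and 7 of the arXiv version of \cite{CD}.

\begin{theo}\label{thm:1}
If $(\vartheta_u)$ is a smooth path in $\mathcal A$ and $\rho\in\Rep$, then $\tau_{\vartheta_u}(\rho)$ does not depend on $u$.
\end{theo}

\begin{theo}\label{thm:2}
Let $\vartheta\in\mathcal A$. There is an Euler structure $\eul_\vartheta$ such that, for all $d$ and $\ori$, the quotient $\tau_\vartheta/\tau_{\eul_\vartheta,\ori}$ is constant on each connected component of $\Rep$. In particular $\tau_\vartheta$ is holomorphic on $\Rep$, singular points included, and
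$$
\partial_u\log\tau_\vartheta(\rho_u)=\partial_u\log\tau_{\eul_\vartheta,\ori}(\rho_u)
$$
for every smooth path $(\rho_u)$ in $\Rep$. If $\dim M=3$ and $b_1(M)\ne0$, the quotient has modulus one on every component containing a unitary representation.
\end{theo}

\begin{theo}\label{thm:3}
Let $\vartheta,\eta\in\mathcal A$, and let $\cs(X_\vartheta,X_\eta)\in H_1(M,\mathbb Z)$ be the Chern--Simons class of their Reeb fields. For every smooth path $(\rho_u)$ in $\Rep$,
$$
\partial_u\log\tau_\eta(\rho_u)=\partial_u\log\tau_\vartheta(\rho_u)+\partial_u\log\det\rho_u\bigl(\cs(X_\vartheta,X_\eta)\bigr).
$$
\end{theo}

As in \cite{CD}, the last sentence of Theorem \ref{thm:2} is deduced from Theorem \ref{thm:dgrs}, and the constants are otherwise left undetermined.

\subsection{Methods of proof}
The argument has three steps.

First, the resonant states carry two acyclic differentials, $\nabla$ and $\vartheta\wedge$. The finite dimensional factor of $\tau_\vartheta$ is the quotient of their torsions. This removes the chirality operator from the problem, and a triangular matrix replaces the analysis of the signature operator.

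Second, $Z(s)$ depends only on the holonomy of $\nabla+s\vartheta$ along closed orbits. Hence one formula describes its variation in $\nabla$ and in $\vartheta$. Averaging this formula over a circle around $s=0$, we find that $\log\tau_\vartheta$ varies by $-\strf(\dot\nabla K)$ for a certain operator $K$. The variation of $\vartheta$ drops out, which is Theorem \ref{thm:1}.

Third, we construct a smooth $n$-form $\omega$ near the diagonal of $M\times M$. Its integral over the graph of $\varphi_{-t_0}$ gives the variation of the dynamical torsion. Its integral over the cycle $\sum_\sigma\sigma\times\sigma^*$, where $\sigma$ runs over the simplices of a triangulation and $\sigma^*$ is the dual cell, gives the variation of the simplicial torsion. Stokes' formula shows that the two integrals differ by the contribution of an Euler chain. This replaces the resonances of Morse--Smale flows, and the wavefront estimates for their resolvent, used in \cite{CD}.

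The analytic results that we quote are collected in Propositions \ref{prop:fixed} and \ref{prop:family}. They are also the starting point of \cite{CD}, and they do not involve torsion. No result of \cite{CD} is used.

\subsection{Related works}
The variational strategy comes from \cite{DGRS,CD}. From \cite{CD} we also take the form of the operator $K$ and the use of a homotopy of vector fields to produce a Chern--Simons class. Bismut and Shen \cite{BS} extended the dynamical torsion and Theorem \ref{thm:1} to all Anosov flows by comparing the differentials $\nabla$ and $\iota_X$, and they showed that their section agrees with that of \cite{CD}. Our first step is a variant of their idea. Analytic families of flat bundles and of their spectral projectors are studied by Humbert and Tao \cite{HT}.

Expressing the logarithmic derivative of a torsion as an intersection with the diagonal is an idea found, in other settings, in Geoghegan--Nicas \cite{GN}, Hutchings--Lee \cite{HL}, Lescop \cite{Le} and Shimizu \cite{Sh}. The cycle $\sum\sigma\times\sigma^*$ is classical, and our parametrization of it is a form of Serre's cubical approximation of the diagonal.

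\subsection{Plan of the paper}
Sections \ref{sec:alg}--\ref{sec:res} contain the algebraic, geometric and spectral preliminaries. The first step is carried out in \S\ref{sec:dyn} and the second in \S\ref{sec:var}. In \S\ref{sec:euler} we construct $\eul_\vartheta$, and in \S\ref{sec:comp} we prove Theorems \ref{thm:2} and \ref{thm:3}.

\section{Torsion of finite dimensional complexes}\label{sec:alg}

Let $C=\bigoplus_{j=0}^nC^j$ be a finite dimensional graded space, and put $\det C=\bigotimes_j(\det C^j)^{(-1)^j}$. We write $\str$ and $\sdet$ for the supertrace and superdeterminant, and $[\cdot,\cdot]$ for the supercommutator. A \emph{contraction} of a differential $\partial$ is a map $k$ of degree $-1$ with $[\partial,k]=1$.

We follow the sign conventions of \cite{BK}. Let $\partial$ be an acyclic differential of degree $1$. Choose complements $A^j$ of $\ker\partial$ in $C^j$ and nonzero $a_j\in\det A^j$. For $c=\bigotimes c_j^{(-1)^j}\in\det C$, write $c_j=\lambda_j\,\partial a_{j-1}\wedge a_j$ and set
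$$
\tau(\partial,c)=(-1)^{N}\prod_j\lambda_j^{(-1)^j},\qquad
N=\frac12\sum_{j=0}^n\dim A^j\bigl(\dim A^j+(-1)^{j+1}\bigr).
$$
This number is linear in $c$ and invariant under isomorphisms of complexes. So if $g$ is a degree preserving automorphism of $C$ with $g\partial=\partial'g$, then
\begin{equation}\label{eq:conj}
\tau(\partial',c)/\tau(\partial,c)=\sdet(g)^{-1}.
\end{equation}
Any two acyclic differentials on $C$ are related by such a $g$, since their ranks are determined by the numbers $\dim C^j$.

\begin{lemm}\label{lem:alg}
Let $k$ be a contraction of $\partial$ and let $\partial'$ be another differential. If $g=\partial'k+k\partial$ is invertible, then \eqref{eq:conj} holds for this $g$. In particular, if $\partial_u=\partial+u\dot\partial+o(u)$ is a family of differentials, then
$$
\frac{\dd}{\dd u}\Big|_{u=0}\log\tau(\partial_u,c)=-\str(\dot\partial k).
$$
\end{lemm}

\begin{proof}
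Both $g\partial$ and $\partial'g$ equal $\partial'k\partial$. For the derivative, note that $g=1+(\partial'-\partial)k$.
\end{proof}

An involution $\Gamma$ of $C$ with $\Gamma C^j=C^{n-j}$ determines an element $c_\Gamma\in\det C$. Choose nonzero $c_j\in\det C^j$ for $j\le r$, put $c_{n-j}=\Gamma c_j$, and set
$$
c_\Gamma=(-1)^{N'}\bigotimes_{j=0}^nc_j^{(-1)^j},\qquad
N'=\frac12\sum_{j=0}^r\dim C^j\bigl(\dim C^j+(-1)^{r+j}\bigr).
$$

\section{Geometrical setting and notations}\label{sec:geo}

\subsection{Kernels and flat traces}
Currents $w$ with values in $E$ are paired with $E^\vee$-valued forms $\psi$ by $\langle w,\psi\rangle=\int_Mw\wedge\psi$. Let $p_1,p_2:M\times M\to M$ be the projections and $\Delta$ the diagonal. The Schwartz kernel $\mathcal B$ of an operator $B$ from forms to currents is a current on $M\times M$ with values in $E\boxtimes E^\vee$. We fix its signs by declaring that the operator $w\langle\cdot,\psi\rangle$, acting on $j$-forms, has kernel $(-1)^jp_1^*w\wedge p_2^*\psi$. With this convention $[\nabla,B]$ has kernel $\nabla\mathcal B$, and $\alpha B$ has kernel $p_1^*\alpha\wedge\mathcal B$ for $\alpha\in\Omega^1(M,\End E)$. Both facts are immediate for operators of rank one, and follow in general by density.

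We call $B$ \emph{admissible} if $\WF(\mathcal B)$ does not meet the conormal bundle $N^*\Delta$. Such a kernel can be restricted to $\Delta$, and admissibility is preserved by left composition with pseudodifferential operators \cite[Theorems 8.2.4 and 8.2.14]{H1}. For admissible $B$ of degree $0$ we set $\strf B=\int_\Delta\tr\mathcal B|_\Delta$. This is the usual supertrace when $B$ has finite rank. Stokes' formula on $\Delta$ gives
\begin{equation}\label{eq:cyc}
\strf[\nabla,B]=0\qquad\text{for admissible $B$ of degree $-1$.}
\end{equation}

\subsection{Two operators from Hodge theory}
Fix metrics on $M$ and $E$. When $\nabla$ is acyclic, the pseudodifferential operator $J=\nabla^*[\nabla,\nabla^*]^{-1}$ satisfies $[\nabla,J]=1$.

Fix $\kappa_0>0$ below the convexity radius of $M$ and let $\mathcal U=\{(x,y):\dist(x,y)<\kappa_0\}$. Parallel transport along short geodesics is a flat section $P$ of $E\boxtimes E^\vee$ over $\mathcal U$.

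\begin{lemm}\label{lem:S}
For $0<\kappa<\kappa_0$ there is a pseudodifferential operator $h$ of degree $-1$, with kernel supported in $\{\dist<\kappa\}$, such that $S=1-[\nabla,h]$ has kernel $\mu P$. Here $\mu$ is a smooth closed $n$-form, independent of $E$, which represents the Thom class of $\Delta$.
\end{lemm}

\begin{proof}
For the trivial line bundle, let $h$ be $\dd^*$ composed with the Green operator, with its kernel cut off near $\Delta$. The cutoff changes it by a smoothing operator, so $1-[\dd,h]$ has a smooth kernel $\mu$. This form differs from the kernel $\pm[\Delta]$ of the identity by the differential of a current supported near $\Delta$. For general $E$, multiply the kernel of $h$ by $P$.
\end{proof}

\subsection{Operators attached to maps into $\mathcal U$}
Let $F=(a,b):M\to\mathcal U$ be continuous and piecewise smooth. Identifying $a^*E$ with $b^*E$ by $P$, we define an operator $T_F$ from forms to currents by
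$$
\langle T_Fw,\psi\rangle=\int_Ma^*w\wedge b^*\psi .
$$
It commutes with $\nabla$ by Stokes' formula. If $B$ has degree $0$ and a smooth kernel $\mathcal B$, then
\begin{equation}\label{eq:TF}
\strf(BT_F)=\int_MF^*\tr(\mathcal BP^{-1}).
\end{equation}
Indeed, for $B=w\langle\cdot,\psi\rangle$ acting on $j$-forms, both sides equal $(-1)^j\langle T_Fw,\psi\rangle$.

\section{Pollicott--Ruelle resonances}\label{sec:res}

Let $\vartheta\in\mathcal A$, $X=X_\vartheta$, $\iota=\iota_X$ and $\Lie=[\nabla,\iota]$. We also write $\vartheta$ for the operator $\vartheta\wedge$, so that $[\vartheta,\iota]=1$. The operator $\Lie$ commutes with $\nabla$, $\iota$, $\vartheta$ and $\dd\vartheta\wedge$. Fix a small $t_0>0$, less than all periods, and set
$$
Q(s)=\e^{-t_0(\Lie+s)}(\Lie+s)^{-1}=\int_{t_0}^\infty\e^{-t(\Lie+s)}\dd t,\qquad\operatorname{Re}s\gg0.
$$
For a closed orbit $\gamma$, not necessarily primitive, $\gamma^\#$ denotes the underlying primitive orbit and $\mathcal P_\gamma$ the restriction of $\dd\varphi_{-\ell(\gamma)}$ to $E_s\oplus E_u$. For $x\in\gamma$, let $\rho_x(\gamma)\in\End E_x$ be the holonomy, and let $U_x(\gamma)$ be the action of $\e^{-\ell(\gamma)\Lie}$ on $\Lambda^\bullet T^*_xM\otimes E_x$. Integrals over orbits are taken with respect to time. The annihilators of $\mathbb RX\oplus E_u$ and $\mathbb RX\oplus E_s$ are denoted by $E_u^*$ and $E_s^*$.

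\subsection{The results that we quote}
The first statement is due to Faure--Sj\"ostrand \cite{FS} and Dyatlov--Zworski \cite[\S\S2--4]{DZ}. Its last item is Guillemin's trace formula. See \cite[\S\S3, 5, 6]{DGRS} for the twisted and weighted version.

\begin{prop}\label{prop:fixed}
\begin{enumerate}
\item The resolvent $(\Lie+s)^{-1}$ continues meromorphically to $\mathbb C$ as an operator from forms to currents. Its poles are called resonances. The residues $\Pi_{s_0}$ are mutually annihilating projectors of finite rank, and $\Lie+s_0$ is nilpotent on the range $C(s_0)$ of $\Pi_{s_0}$. Each $\Pi_{s_0}$ is a finite sum of operators $w\langle\cdot,\psi\rangle$ with $\WF(w)\subset E_u^*$ and $\WF(\psi)\subset E_s^*$.
\item Away from the resonances, the kernel of $Q(s)$ is locally a holomorphic function of $s$ with values in $\mathcal D'_\Upsilon$, for a closed cone $\Upsilon$ disjoint from $N^*\Delta$.
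\item If $A$ is a smooth degree preserving endomorphism of $\Lambda^\bullet T^*M\otimes E$ and $\operatorname{Re}s\gg0$, then
$$
\strf(AQ(s))=\sum_\gamma\frac{\e^{-s\ell(\gamma)}}{|\det(1-\mathcal P_\gamma)|}\int_{\gamma^\#}\str\bigl(A(x)U_x(\gamma)\bigr).
$$
\end{enumerate}
\end{prop}

Since $Q(s)-(\Lie+s)^{-1}$ is entire, $\Pi_{s_0}$ is also the residue of $Q$ at $s_0$. We consider two kinds of families, defined for $u$ near $0$:
\begin{itemize}
\item[(I)] $u$ is real, $\vartheta_u$ is a smooth path in $\mathcal A$, and $\nabla$ is fixed;
\item[(II)] $u$ is complex, $\nabla_u$ is a holomorphic family of flat connections on $E$, and $\vartheta$ is fixed.
\end{itemize}
A dot denotes the derivative in $u$.

\begin{prop}\label{prop:family}
Consider a family of type \textup{(I)} and a compact set $\mathcal K\subset\mathbb C$ containing a circle $\{|s|=\lambda\}$ and no resonance of $\Lie_0$. For small $u$, the set $\mathcal K$ contains no resonance of $\Lie_u$, and the following hold.
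\begin{enumerate}
\item The kernel of $Q_u(s)$ depends continuously on $u$ and $s\in\mathcal K$ in $\mathcal D'_\Upsilon$, for a closed cone $\Upsilon$ disjoint from $N^*\Delta$.
\item There are Hilbert spaces of currents $\Hil_1\subset\Hil$, independent of $u$, in which smooth forms are dense. Smooth bundle maps are bounded on $\Hil$, and first order differential operators are bounded from $\Hil_1$ to $\Hil$. The resolvents $(\Lie_u+s)^{-1}$, $s\in\mathcal K$, are uniformly bounded on $\Hil$. The projector
$$
\Pi_u=\frac1{2\pi i}\oint_{|s|=\lambda}(\Lie_u+s)^{-1}\dd s
$$
is a norm continuous function of $u$ on $\Hil$, and the range of $\Pi_0$ lies in $\Hil_1$.
\end{enumerate}
\end{prop}

Item (1) is proved in \cite[\S6]{DGRS}. Item (2) is proved in \cite[\S3]{Bo}. That proof is written for functions and uses only that the principal symbol is scalar; see \cite[\S6]{CP} for forms.

For a family of type (II), $\Lie_u-\Lie_0$ is a bundle map of size $O(u)$. A Neumann series then shows that the absence of resonances in $\mathcal K$ and item (2) remain valid. We will not need item (1) in that case.

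\subsection{Derivatives of the zeta function}

\begin{lemm}\label{lem:dZ}
For $\operatorname{Re}s\gg0$ and for families of either type,
$$
\partial_s\log Z=-\strf\bigl(\vartheta\iota Q(s)\bigr),\qquad
\partial_u\log Z=-\strf\bigl((\dot\nabla+s\dot\vartheta)\iota Q(s)\bigr).
$$
\end{lemm}

\begin{proof}
Let $\beta\in\Omega^1(M,\End E)$. The map $U_x(\gamma)$ preserves the splitting $\ker\iota\oplus\vartheta\ker\iota$. The map $\beta\iota$ kills the first summand, and sends $\vartheta w$ to $\vartheta\beta(X)w$ modulo the first summand. Hence
$$
\str\bigl(\beta\iota U_x(\gamma)\bigr)=-\det(1-\mathcal P_\gamma)\tr\bigl(\beta(X)\rho_x(\gamma)\bigr).
$$
Since $\dim E_s=r$, the sign of $\det(1-\mathcal P_\gamma)$ is $(-1)^r\varepsilon_\gamma$. The trace formula becomes
\begin{equation}\label{eq:beta}
-\strf(\beta\iota Q(s))=(-1)^r\sum_\gamma\varepsilon_\gamma\e^{-s\ell(\gamma)}\int_{\gamma^\#}\tr\bigl(\beta(X)\rho_x(\gamma)\bigr).
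\end{equation}
On the other hand,
$$
\log Z=-(-1)^r\sum_\gamma\frac{\ell(\gamma^\#)}{\ell(\gamma)}\,\varepsilon_\gamma\,\e^{-s\ell(\gamma)}\tr\rho(\gamma),
$$
and $\e^{-s\ell(\gamma)}\rho(\gamma)$ is the holonomy of $\nabla+s\vartheta$ along $\gamma$. When this connection varies by $\beta$, the trace of its holonomy varies by $-\e^{-s\ell(\gamma)}\int_\gamma\tr(\beta(X)\rho_x(\gamma))$. So $\log Z$ varies by \eqref{eq:beta}, and we take $\beta=\vartheta$ or $\beta=\dot\nabla+s\dot\vartheta$.

In case (I) the closed orbits also move, smoothly, by structural stability and the implicit function theorem. This motion does not change $\tr\rho(\gamma)$, because $\nabla$ is flat. It does not change $\int_\gamma\vartheta$ to first order, because $\iota\,\dd\vartheta=0$. Finally, holonomies and the number of orbits grow at most exponentially with the period, so termwise differentiation is legitimate.
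\end{proof}

\section{The dynamical torsion as a quotient of two torsions}\label{sec:dyn}

From now on $\nabla$ is acyclic. Let $C$ be a finite sum of spaces $C(s_0)$, with projector $\Pi$, and let $V=C\cap\ker\iota$, so that $C=V\oplus\vartheta V$. The space $C$ carries two acyclic differentials: $\nabla$, with contraction $k=\Pi J$, and $\vartheta$, with contraction $\iota$. We set
$$
\T(C)=\frac{\tau(\nabla,c)}{\tau(\vartheta,c)},\qquad D_C(s)=\sdet\bigl((\Lie+s)|_V\bigr).
$$
By \eqref{eq:conj}, $\T(C)$ does not depend on the nonzero element $c\in\det C$, and it is multiplicative under direct sums.

Let $\mathscr L=\dd\vartheta\wedge$. For $j\leq r$, the map $\mathscr L^{r-j}$ is a flow invariant bundle isomorphism between the forms of degrees $j$ and $2r-j$ killed by $\iota$. It therefore maps $V^j$ isomorphically onto $V^{2r-j}$. The chirality operator of \cite{CD} is the involution $\Gamma$ of $C$ such that
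$$
\Gamma(w'\wedge\vartheta+w)=\mathscr L^{r-j}w\wedge\vartheta+\mathscr L^{r-j+1}w',\qquad w'\in V^{j-1},\ w\in V^j,\ j\le r .
$$

\begin{defi}[\cite{CD}]\label{def:dyn}
Let $C=C(0)$, with $C=0$ if $0$ is not a resonance, and let $m$ be the order of $Z$ at $0$. The dynamical torsion is
$$
\tau_\vartheta(\rho)=(-1)^\nu\,\tau(\nabla,c_\Gamma)\lim_{s\to0}s^{-m}Z(s),\qquad\nu=\sum_{j=0}^r(-1)^j(r+1-j)\dim C^j .
$$
\end{defi}

\begin{prop}\label{prop:cut}
Suppose that no resonance has modulus $\lambda>0$, and let $C=\bigoplus_{|s_0|<\lambda}C(s_0)$. Then $Z/D_C$ is holomorphic without zeros on $\{|s|\le\lambda\}$, and
$$
\tau_\vartheta(\rho)=\T(C)\cdot(Z/D_C)(0).
$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:dZ} and analytic continuation, the order of $Z$ at $s_0$ is $-\str(\vartheta\iota\Pi_{s_0})$. Since $\vartheta\iota$ projects onto $\vartheta V$, this is the order of $D_C$ at $s_0$ whenever $|s_0|\leq\lambda$. This proves the first claim, and also that $D_{C(0)}(s)=s^m$. By multiplicativity, it remains to show that
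$$
\T(C(s_0))=D_{C(s_0)}(0)\ \text{ for }s_0\neq0,\qquad\text{and}\qquad\tau(\vartheta,c_\Gamma)=(-1)^\nu\ \text{ on }C(0).
$$

For the first identity, apply Lemma \ref{lem:alg} to $g=\nabla\iota+\iota\vartheta$. For $w\in V$ we have $gw=w$ and $g(\vartheta w)=\nabla w\equiv\vartheta\Lie w$ modulo $V$. Thus $g$ is triangular and $\sdet(g)^{-1}=\sdet(\Lie|_V)$.

The second identity is a count of signs. Put $m_j=\dim V^j=m_{2r-j}$ and $p=\sum_{j\le r}m_jm_{j-1}$, and write $\partial=\vartheta$. Take $A^j=V^j$. For $j\le r$, choose $a_{2r-j}=\mathscr L^{r-j}a_j$ and $c_j=\partial a_{j-1}\wedge a_j$. Since $\partial w=(-1)^jw\wedge\vartheta$ on $V^j$,
$$
\Gamma c_j=(-1)^{(j-1)m_{j-1}+jm_j+m_jm_{j-1}}\ \partial a_{2r-j}\wedge a_{2r+1-j}.
$$
The sum of these exponents over $j\le r$ is $rm_r+p$ modulo $2$. Using $\dim C^j=m_j+m_{j-1}$, we also find
$$
N\equiv\tfrac12m_r\bigl(m_r-(-1)^r\bigr)\pmod 2,\qquad N'=p+\tfrac12m_r(m_r+1)+\sum_{j<r}m_j^2 .
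$$
The three contributions add up to $\sum_{j\le r}m_j$ modulo $2$, which is the parity of $\nu$.
\end{proof}

\section{Variation of the contact form and of the connection}\label{sec:var}

\begin{prop}\label{prop:var}
For a family of type \textup{(I)} or \textup{(II)}, the dynamical torsion $\tau(u)$ is differentiable at $u=0$, in the complex sense for type \textup{(II)}, and
$$
\frac{\dd}{\dd u}\Big|_{u=0}\log\tau(u)=-\strf(\dot\nabla K).
$$
Here $K$ is an admissible operator of degree $-1$ such that $[\nabla,K]=\e^{-t_0\Lie}$.
\end{prop}

In case (I) we have $\dot\nabla=0$. Since any point of a path can serve as origin, this proves Theorem \ref{thm:1}.

We now prove the proposition. Objects without a subscript are taken at $u=0$. Choose a circle $\{|s|=\lambda\}$ free of resonances, and write $\oint$ for $\frac1{2\pi i}\oint_{|s|=\lambda}$. Let $C_u$ be the range of $\Pi_u$ and $D_u=D_{C_u}$. By Proposition \ref{prop:family}(2), $\Psi_u=\Pi_u|_C$ is a graded isomorphism from $C$ to $C_u$ for small $u$.

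\subsection{The zeta function on the circle}
We claim that, uniformly for $|s|=\lambda$,
\begin{equation}\label{eq:circle}
\log\frac{Z_u(s)}{Z_0(s)}=-u\,\strf\bigl((\dot\nabla+s\dot\vartheta)\iota Q(s)\bigr)+o(u).
\end{equation}
Let $\mathcal Z$ be a bounded connected open set which contains the circle, meets the half-plane where Lemma \ref{lem:dZ} holds, and has no resonance in its closure. For small $u$, the function $Z_u$ is holomorphic without zeros on $\mathcal Z$.

In case (I), $G_v(s)=-s\,\strf(\dot\vartheta_v\iota_vQ_v(s))$ is continuous in $(v,s)$ and holomorphic in $s\in\mathcal Z$, by Proposition \ref{prop:family}(1). The identity $Z_u=Z_0\exp\int_0^uG_v\,\dd v$ holds for large $\operatorname{Re}s$, hence on $\mathcal Z$. This gives \eqref{eq:circle}.

In case (II) we use Hartogs' lemma \cite[Lemma 2.2.11]{H2}, applied along a chain of discs. It states that a function of $(u,s)$ which is holomorphic in $s\in\mathcal Z$ for each $u$, and jointly holomorphic for $s$ in some nonempty open subset of $\mathcal Z$, is jointly holomorphic for all $s\in\mathcal Z$. The function $Z_u(s)$ is jointly holomorphic where its product converges, so the lemma applies. The formula for $\partial_u\log Z$ in Lemma \ref{lem:dZ} then continues to $\mathcal Z$, which gives \eqref{eq:circle}.

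\subsection{Averaging over the circle}
The rational functions $D_u$ and $D_0$ have all their zeros and poles inside the circle. They have the same degree, since $C_u\simeq C$ as graded spaces. So $D_u/D_0$ has a holomorphic logarithm on $\{|s|\ge\lambda\}$ which vanishes at infinity, and the mean of this logarithm over the circle is zero. The function $Z_u/D_u$ has a holomorphic logarithm on the disc, whose mean over the circle is its value at $0$. Proposition \ref{prop:cut} therefore gives
\begin{equation}\label{eq:mean}
\frac{\tau(u)}{\tau(0)}=\frac{\T(C_u)}{\T(C)}\,\exp\oint\log\frac{Z_u(s)}{Z_0(s)}\,\frac{\dd s}s .
\end{equation}
Put $Y=\oint Q(s)\,\dd s/s$, an admissible operator. Since $\oint Q(s)\,\dd s=\Pi$, formula \eqref{eq:circle} shows that the logarithmic derivative of the exponential factor is
\begin{equation}\label{eq:inf}
-\strf(\dot\nabla\iota Y)-\strf(\dot\vartheta\iota\Pi).
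\end{equation}

\subsection{The finite dimensional factor}
Let $B_u$ be either $\nabla_u$ or $\vartheta_u$. It commutes with $\Pi_u$ on smooth forms, hence on $\Hil_1\supset C$. Moreover $B_u-B_0$ is a bundle map. On $C$ we get
$$
\Psi_u^{-1}B_u\Psi_u=B_0+\Psi_u^{-1}\Pi_u(B_u-B_0)=B_0+u\,\Pi\dot B+o(u),
$$
using only the continuity of $\Pi_u$. Apply Lemma \ref{lem:alg} to both differentials. The logarithmic derivative of $\T(C_u)$ is
\begin{equation}\label{eq:fin}
-\str(\Pi\dot\nabla k|_C)+\str(\Pi\dot\vartheta\iota|_C)=-\strf(\dot\nabla k\Pi)+\strf(\dot\vartheta\iota\Pi).
\end{equation}
These finite rank operators are admissible because $E_u^*\cap E_s^*=0$.

The sum of \eqref{eq:inf} and \eqref{eq:fin} is $-\strf(\dot\nabla K)$, where $K=\iota Y+k\Pi$. Finally, integrating $(\Lie+s)Q(s)=\e^{-t_0(\Lie+s)}$ against $\dd s/s$ gives $\Lie Y+\Pi=\e^{-t_0\Lie}$. The left hand side is $[\nabla,K]$, and Proposition \ref{prop:var} is proved.\qed

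\section{Euler structures and dual cells}\label{sec:euler}

\subsection{Chern--Simons classes}
Let $\xi_0,\xi_1$ be continuous vector fields whose zeros lie in a finite set $\Sigma$. A homotopy between them pulls the Thom class of $TM$ back to a relative class on $[0,1]\times M$. Its Poincar\'e dual, projected to $M$, is the Chern--Simons class $\cs(\xi_0,\xi_1)\in H_1(M,\Sigma;\mathbb Z)$. For a smooth transverse homotopy it is represented by the zero set. We orient it as in \cite{BH,CD}, so that
$$
\partial\cs(\xi_0,\xi_1)=\dv\xi_1-\dv\xi_0,\qquad\dv\xi=-\sum_x\operatorname{ind}_\xi(x)\,[x].
$$
It satisfies $\cs(\xi_0,\xi_1)+\cs(\xi_1,\xi_2)=\cs(\xi_0,\xi_2)$. Since $n$ is odd, $\cs(-\xi_0,-\xi_1)=-\cs(\xi_0,\xi_1)$.

\subsection{The Turaev torsion}
Fix a smooth triangulation of $M$ whose simplices have diameter less than $\kappa_0/2$. Orient the simplices, the vertices positively. Let $|\sigma|$ and $\hat\sigma$ be the dimension and the barycentre of a simplex $\sigma$, and let $\Sigma$ be the set of barycentres. Simplicial cochains form a complex
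$$
\mathsf C^j=\bigoplus_{|\sigma|=j}E_{\hat\sigma},
$$
with coboundary $\delta$. Let $I:\Omega^\bullet(M,E)\to\mathsf C^\bullet$ integrate a form over each $\sigma$, after transporting its values to $\hat\sigma$. The map $I$ is onto, and $I\nabla=\delta I$.

An \emph{Euler structure} is a class $\eul\in H_1(M,\Sigma;\mathbb Z)$ with $\partial\eul=\sum_\sigma(-1)^{|\sigma|}[\hat\sigma]$. Represent it as $\sum(-1)^{|\sigma|}\gamma_\sigma$, where $\gamma_\sigma$ is a path from a base point to $\hat\sigma$. Transporting a basis of the fibre at the base point along these paths gives an element $c_\eul\in\det\mathsf C$. The Turaev torsion is $\tau_{\eul,\ori}(\rho)=\pm\tau(\delta,c_\eul)$, with a sign independent of $\rho\in\Rep$ \cite{Tu,FT}. Locally it is a product of minors of $\delta$ and their inverses, so it is regular. By construction,
\begin{equation}\label{eq:shift}
\tau_{\eul+\mathfrak h,\ori}(\rho)=\det\rho(\mathfrak h)\,\tau_{\eul,\ori}(\rho),\qquad\mathfrak h\in H_1(M,\mathbb Z).
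\end{equation}

\subsection{A parametrization of $\sum\sigma\times\sigma^*$}
Describe $x\in M$ by its barycentric coordinates $(x_v)$, indexed by the vertices and rescaled so that $\max_vx_v=1$. The dual cell of $\sigma$ is $\sigma^*=\{x:x_v=1\text{ for all }v\in\sigma\}$. If $|\sigma|=|\sigma'|$, then $\sigma'\cap\sigma^*$ is empty unless $\sigma'=\sigma$, in which case it is $\{\hat\sigma\}$. Define $F_1=(a,b):M\to\mathcal U$ by
$$
a(x)_v=\max(2x_v-1,0),\qquad b(x)_v=\min(2x_v,1).
$$
We have $a(x)=b(x)$ exactly when $x\in\Sigma$. The sets
$$
H_\sigma=\{x:\ x_v\ge\tfrac12\text{ for }v\in\sigma,\ \ x_v\le\tfrac12\text{ for }v\notin\sigma\}
$$
cover $M$ and have disjoint interiors. The map $F_1$ is a piecewise smooth homeomorphism from $H_\sigma$ onto $\sigma\times\sigma^*$, with inverse $x_v=(a_v+b_v)/2$. We orient $\sigma^*$ so that it preserves orientation.

Let $W$ send a vector of $E_{\hat\sigma}\subset\mathsf C$ to the current $\psi\mapsto\int_{\sigma^*}\psi$, with that vector as flat coefficient.

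\begin{lemm}\label{lem:dual}
We have $T_{F_1}=WI$ and $\nabla W=W\delta$. If the width $\kappa$ in Lemma \ref{lem:S} is small enough, then $ISW=1$.
\end{lemm}

\begin{proof}
The first identity is Fubini's theorem on each $\sigma\times\sigma^*$. It gives $\nabla WI=WI\nabla=W\delta I$, and the second identity follows because $I$ is onto.

For small $\kappa$, the matrix of $ISW$ is diagonal. Its entry at $\sigma$ is computed near $\hat\sigma$, so it is a scalar independent of $E$. We may thus take $E$ to be the trivial line bundle. Since $ISW$ commutes with $\delta$ and $M$ is connected, these scalars are all equal. The cells dual to the vertices tile $M$, so $WI$ fixes the constant function $\mathbf 1$, and so does $S$. Hence $ISW$ fixes $I\mathbf 1$, and the common value is $1$.
\end{proof}

\subsection{The Euler structure of the flow}
The vector field $\xi(x)=\exp_x^{-1}a(x)-\exp_x^{-1}b(x)$ vanishes exactly on $\Sigma$. In the product chart $H_\sigma\simeq\sigma\times\sigma^*$ centred at $\hat\sigma$, the maps $a$ and $b$ are $(x',x'')\mapsto(2x',0)$ and $(0,2x'')$ near the origin. So $\xi$ has index $(-1)^{n-|\sigma|}$ at $\hat\sigma$, and $\dv\xi=\sum(-1)^{|\sigma|}[\hat\sigma]$. Therefore
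$$
\eul_\vartheta=\cs(-X_\vartheta,\xi)
$$
is an Euler structure. In the vector field notation of \cite{BH,CD} it is $[\xi,\eul_\vartheta]=[-X_\vartheta,0]$.

Let $F_0(x)=(\varphi_{-t_0}(x),x)$. For small $t_0$, this map takes values in $\mathcal U\setminus\Delta$ and $T_{F_0}=\e^{-t_0\Lie}$. For $i=0,1$ write $F_i(x)=(\exp_xA_i(x),\exp_xB_i(x))$. Interpolating linearly, we obtain fields $A_t,B_t$ and a homotopy $F:[0,1]\times M\to\mathcal U$ from $F_0$ to $F_1$.

\begin{lemm}\label{lem:euler}
Let $\beta$ be a closed $1$-form which vanishes near $\Sigma$. For $\kappa$ small enough,
$$
\int_{[0,1]\times M}F^*(p_1^*\beta\wedge\mu)=\int_{\eul_\vartheta}\beta .
$$
\end{lemm}

\begin{proof}
For small $\kappa$, we have $F_0^*\mu=0$ and $F_1^*\mu$ is supported as close to $\Sigma$ as we wish. The map $(x,A,B)\mapsto(\exp_xA,\exp_xB)$ meets $\Delta$ transversally along $\{A=B\}$. So, up to sign, $F^*\mu$ represents the pullback of the Thom class of $TM$ by $A_t-B_t$. This is a homotopy of vector fields from $-t_0X+O(t_0^2)$ to $\xi$. Moreover $p_1\circ F$ is homotopic to the projection onto $M$ relative to $\{1\}\times\Sigma$. By the definition of $\cs$, the formula holds up to a sign independent of $\beta$.

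To find the sign, take $\beta=\dd f$, where $f=1$ near one vertex and $f=0$ near the other points of $\Sigma$. The right hand side is $1$. By Stokes' formula, \eqref{eq:TF} and Lemma \ref{lem:dual} for the trivial line bundle, the left hand side is
$$
\int_MF_1^*(p_1^*f\cdot\mu)=\strf(fSWI)=\str(IfSW)=1.\qedhere
$$
\end{proof}

\section{Comparison with the Turaev torsion}\label{sec:comp}

\begin{prop}\label{prop:comp}
For a family of type \textup{(II)}, the functions $\tau_\vartheta(\nabla_u)$ and $\tau_{\eul_\vartheta,\ori}(\nabla_u)$ have the same logarithmic derivative at $u=0$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:comp}}
Put $\alpha=\dot\nabla$. Flatness gives $[\nabla,\alpha]=0$, so $\tr\alpha$ is closed. By the Poincar\'e lemma, there is a section $f$ of $\End E$ with $\nabla f=\alpha$ near $\Sigma$. Replacing $\nabla_u$ by $\e^{uf}\nabla_u\e^{-uf}$ changes neither torsion, so we may assume that $\alpha=0$ near $\Sigma$.

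Take $\kappa$ small. The operator $\alpha JS$ has degree $0$ and a smooth kernel $\mathcal B$. Let $\omega=\tr(\mathcal BP^{-1})$, a smooth $n$-form on $\mathcal U$. Since $[\nabla,\alpha JS]=-\alpha S$, we have
\begin{equation}\label{eq:domega}
\dd\omega=-p_1^*\tr\alpha\wedge\mu .
\end{equation}

\smallskip\noindent\emph{The dynamical side.}
The pseudodifferential operator $J'=h+JS$ satisfies $[\nabla,J']=1$. With $K$ as in Proposition \ref{prop:var}, it follows that $[\nabla,J'K]=K-J'T_{F_0}$, and so
$$
\alpha K-\alpha J'T_{F_0}=-[\nabla,\alpha J'K].
$$
The right hand side has zero flat supertrace by \eqref{eq:cyc}. If $\kappa<\min_x\dist(x,\varphi_{-t_0}(x))$, the kernel of $\alpha hT_{F_0}$ vanishes near $\Delta$. Proposition \ref{prop:var} and \eqref{eq:TF} now give
\begin{equation}\label{eq:side0}
\frac{\dd}{\dd u}\Big|_{u=0}\log\tau_\vartheta(\nabla_u)=-\strf(\alpha JS\,T_{F_0})=-\int_MF_0^*\omega .
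\end{equation}

\smallskip\noindent\emph{The combinatorial side.}
The space $\mathsf C$ does not depend on $u$, while $\delta_u$, $I_u$ and $c_\eul$ do. By Lemma \ref{lem:dual}, $\mathsf k=IJSW$ is a contraction of $\delta$. The determinant of the transport along $\gamma_\sigma$ has logarithmic derivative $-\int_{\gamma_\sigma}\tr\alpha$. Hence Lemma \ref{lem:alg} gives, for every Euler structure $\eul$,
$$
\frac{\dd}{\dd u}\Big|_{u=0}\log\tau_{\eul,\ori}(\nabla_u)=-\str(\dot\delta\,\mathsf k)-\int_\eul\tr\alpha .
$$
Differentiating $I_u\nabla_u=\delta_uI_u$ gives $\dot\delta I=I\alpha+\dot I\nabla-\delta\dot I$. Multiply on the right by $JSW$ and take the supertrace. By cyclicity and $W\delta=\nabla W$, we obtain
$$
\str(\dot\delta\,\mathsf k)=\str(I\alpha JSW)+\str\bigl(\dot I\,[\nabla,JS]\,W\bigr).
$$
The last term is $\str(\dot ISW)$. For small $\kappa$ its entry at $\sigma$ involves only the transport inside a small ball around $\hat\sigma$, where $\alpha=0$. So this term vanishes. The other term is $\strf(\alpha JS\,T_{F_1})$, and by \eqref{eq:TF},
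\begin{equation}\label{eq:side1}
\frac{\dd}{\dd u}\Big|_{u=0}\log\tau_{\eul,\ori}(\nabla_u)=-\int_MF_1^*\omega-\int_\eul\tr\alpha .
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Stokes' formula on $[0,1]\times M$, together with \eqref{eq:domega} and Lemma \ref{lem:euler}, gives
$$
\int_MF_1^*\omega-\int_MF_0^*\omega=-\int_{\eul_\vartheta}\tr\alpha .
$$
Thus \eqref{eq:side0} and \eqref{eq:side1} agree for $\eul=\eul_\vartheta$.\qed

\subsection{Proof of Theorems \ref{thm:2} and \ref{thm:3}}
Let $u\mapsto\rho_u$ be a holomorphic map from a disc to $\Rep$. Over a finite good cover of $M$, the flat bundle $E_u$ of $\rho_u$ is given by constant transition matrices $g_{ij}(u)$, holomorphic in $u$. If $(\chi_j)$ is a subordinate partition of unity, the matrices $\sum_j\chi_j\,g_{ij}(u)g_{ji}(0)$ define a bundle map $E_0\to E_u$. It is holomorphic in $u$ and equals the identity at $u=0$. For small $u$ it pulls the connections back to a family of type (II).

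By Proposition \ref{prop:comp}, applied at every point, the quotient $\tau_\vartheta/\tau_{\eul_\vartheta,\ori}$ is therefore constant along any holomorphic map from a connected Riemann surface to $\Rep$. Any two points of an irreducible variety lie on an irreducible curve \cite[\S6]{Mu}, and the normalization of that curve is a connected Riemann surface. So the quotient is constant on each of the finitely many irreducible components of $\Rep$, and hence on each connected component. As $\tau_{\eul_\vartheta,\ori}$ is regular, so is $\tau_\vartheta$.

Suppose that $\dim M=3$, $b_1(M)\ne0$ and $\rho\in\Rep$ is unitary. The Reeb flow preserves $\vartheta\wedge\dd\vartheta$, so Theorem \ref{thm:dgrs} gives
$$
|\tau_\vartheta(\rho)|=|\zeta_{X,\rho}(0)|^{-1}=\tau_{\mathrm R}(\rho)=|\tau_{\eul_\vartheta,\ori}(\rho)|.
$$
This completes the proof of Theorem \ref{thm:2}.

Finally, $\eul_\eta-\eul_\vartheta=\cs(-X_\eta,-X_\vartheta)=\cs(X_\vartheta,X_\eta)$. Theorem \ref{thm:3} follows from \eqref{eq:shift} and from Theorem \ref{thm:2} applied to $\vartheta$ and to $\eta$.\qed

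\end{document}
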